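# A short proof of the limit theorems for the SIR network epidemic with dropping of edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Britton, Leung and Sirl proved a law of large numbers and a functional central limit theorem for the SIR epidemic with preventive dropping of edges on configuration networks of bounded degree. We give one short, self-contained proof of both, for prescribed and for random degrees. An exact identity for the drift shows that a deterministic linear transform of the epidemic is nearly a martingale. Its exponential martingale then gives both theorems. No limit theorem for Markov chains, Poisson processes or martingales is quoted.

## 1. The theorem

We use the effective degree formulation of [1, §3]. There are $N$ individuals, each with at most $d$ stubs, all initially free. Fix $\beta,\omega,\gamma\ge0$ and put $\lambda=\beta+\omega$.

Each free stub of an infective sends two kinds of message: infections at rate $\beta$ and warnings at rate $\omega$. On sending one, it is paired with a uniformly chosen other free stub, and both cease to be free. If there is no other free stub, nothing happens. A susceptible that receives an infection becomes infective. A susceptible that receives a warning drops the edge and stays susceptible. Infectives recover at rate $\gamma$ and keep their free stubs.

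Let $X_i$ and $Y_i$ count the susceptibles and infectives with $i$ free stubs, and let $Z$ count the free stubs of recovered individuals. The column vector
$$W=W^N=(X_0,\dots,X_d,Y_0,\dots,Y_d,Z)$$
is a finite Markov chain in $\mathbb R_+^m$, where $m=2d+3$. Its initial state may be random. The Molloy–Reed model (prescribed degrees) and the Newman–Strogatz–Watts model (i.i.d. degrees) differ only in the law of $W(0)$.

For $u=(x,y,z)\in\mathbb R^m$ put
$$y_E(u)=\sum_i iy_i,\qquad \eta(u)=\sum_i i(x_i+y_i)+z,\qquad \rho(u)=\frac{y_E(u)}{\eta(u)},$$
with $0/0=0$ throughout. Write $S_i,I_i,R$ for the unit vectors of the coordinates $x_i,y_i,z$, and let $\delta_i=I_{i-1}-I_i$. The limits are described by the following *nominal* rates, in which $\eta=\eta(u)$.

| Event | Jump | Nominal rate |
|---|---|---|
| infection of a susceptible | $\delta_i+I_{j-1}-S_j$ | $\beta\, iy_i\,jx_j/\eta$ |
| warning of a susceptible | $\delta_i+S_{j-1}-S_j$ | $\omega\, iy_i\,jx_j/\eta$ |
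| message to an infective | $\delta_i+\delta_j$ | $\lambda\, iy_i\,jy_j/\eta$ |
| message to a recovered individual | $\delta_i-R$ | $\lambda\, iy_i\,z/\eta$ |
| recovery | $iR-I_i$ | $\gamma y_i$ |

Here $1\le i,j\le d$, and the last row also allows $i=0$. Let $b_l(u)$ be the total nominal rate of the jump $l$, and set
$$F(u)=\sum_l l\,b_l(u),\qquad G(u)=\sum_l ll^\top b_l(u).$$
Both are homogeneous of degree one. Separating the effect on the receiver of a message from all other effects gives
$$F(u)=Lu+\rho(u)Bu, \tag{1}$$
where $L$ and $B$ are the constant matrices
$$Lu=\lambda\sum_{i\ge1} iy_i\delta_i+\gamma\sum_{i\ge0}y_i(iR-I_i),$$
$$Bu=\sum_{j\ge1}jx_j(\beta I_{j-1}+\omega S_{j-1}-\lambda S_j)+\lambda\sum_{j\ge1}jy_j\delta_j-\lambda zR.$$
In coordinates, with $x_{d+1}=y_{d+1}=0$, the equation $w'=F(w)$ is the system of [1]:
$$\begin{aligned}
x_i'&=\rho\,[-\lambda ix_i+\omega(i+1)x_{i+1}],\\
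y_i'&=\lambda(1+\rho)[(i+1)y_{i+1}-iy_i]-\gamma y_i+\beta\rho\,(i+1)x_{i+1},\\
z'&=\gamma y_E-\lambda\rho z.
\end{aligned}$$

Fix $w(0)\in\mathbb R_+^m$ with $\eta(w(0))>0$. We check in §3 that the solution $w(t)$ exists for all $t\ge0$. Let $A(t)=\partial F(w(t))$ be the Jacobian matrix, and let $\Phi$ solve $\partial_t\Phi(t,s)=A(t)\Phi(t,s)$ with $\Phi(s,s)=\mathrm{Id}$. Put
$$\Psi(t)=\Phi(t,0)^{-1},\qquad \Gamma(t)=\int_0^t\Psi(s)G(w(s))\Psi(s)^\top ds,\qquad V_N(t)=\sqrt N\Big(\frac{W(t)}N-w(t)\Big).$$

**Theorem 1.**

**(a)** For every $T>0$ there is a constant $C$ such that, for all $N\ge1$ and $a\ge1$,
$$P\Big(\sup_{t\le T}|V_N(t)|>C\,(|V_N(0)|+a)\Big)\le Ce^{-a}.$$
If $W^N(0)/N\to w(0)$ almost surely, then $\sup_{t\le T}|W^N(t)/N-w(t)|\to0$ almost surely, however the chains for different $N$ are coupled.

**(b)** If $V_N(0)$ converges in law to $V_0$, then $V_N$ converges weakly in the Skorokhod space $D([0,\infty),\mathbb R^m)$ to
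$$V(t)=\Phi(t,0)\,(V_0+M(t)).$$
Here $M$ is independent of $V_0$ and is a continuous centred Gaussian process with independent increments and $\operatorname{var}M(t)=\Gamma(t)$.

Since $\Phi(t,0)\Psi(s)=\Phi(t,s)$, if $V_0\sim N(v,\Sigma_0)$ then $V$ is Gaussian with mean $\Phi(t,0)v$ and
$$\operatorname{cov}(V(t_1),V(t_2))=\Phi(t_1,0)\Sigma_0\Phi(t_2,0)^\top+\int_0^{t_1\wedge t_2}\Phi(t_1,s)G(w(s))\Phi(t_2,s)^\top ds.$$

Theorem 1 contains the main results of [1], whose hypothesis $y_E(w(0))>0$ implies ours. Part (a) gives their Theorem 3.1. Part (b) gives their Theorem 3.2 when $\Sigma_0=0$ and their Theorem 7.2 when $v=0$. (Their Theorem 3.2 calls the limit zero-mean, which is correct when $v=0$.)

## 2. Earlier proofs and what is new

The proof in [1, Appendix B and §7] is, to my knowledge, the only one published for this model. It rests on Kurtz's theory of density dependent chains [8], in the form of Ethier and Kurtz [5, Theorems 11.2.1 and 11.2.3]. See [3] for an exposition.

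That route represents the chain by randomly time-changed Poisson processes. It applies the strong law and Donsker's theorem to them and passes to the limit through the random clocks. It then solves the limiting equation by an Itô integral.

Three adaptations are needed for this model. The chain must be confined to a region where the rates are regular, the true rates differ from the nominal ones, and the initial fluctuation may be random. In [1] these are handled by observing that the proofs in [5] still work. Ball [2, §4] states general theorems covering the last two.

For $\omega=0$, Janson, Luczak and Windridge [6] prove a law of large numbers with unbounded degrees. For $\omega=\gamma=0$, KhudaBukhsh et al. [7] prove a functional central limit theorem by the other standard route. That route quotes the martingale functional central limit theorem, whose proofs are surveyed in [12].

The new contribution is the proof, which makes the following replacements.

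| In [1] together with [5] | Here |
|---|---|
| localisation, Lipschitz bounds, Taylor expansion of the drift | one exact identity, (2), valid at every state |
| asymptotic density dependence in a region | one bound, Lemma 2, valid at every state |
| Poisson representation, strong law, Donsker's theorem, random time substitution | one exponential martingale, (7) |
| limiting stochastic equation and its solution | a deterministic integrating factor |
| extension to random initial conditions [1, Theorem 7.1] | no separate argument |

The proof also yields the tail bound in (a). Almost sure convergence therefore does not need the particular coupling used in [1, 5].

The individual tools are classical. Exponential martingales are combined with Gronwall's lemma in Darling and Norris [4]. An integrating factor is applied to a jump process in Turner [11]. The approach to Gaussian limits of such chains through martingales and characteristic functions goes back to Kurtz [8]. What makes the argument short is that (2) and Lemma 2 hold globally, so nothing has to be stopped or truncated.

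We use Doob's maximal inequality, Gronwall's lemma, Borel–Cantelli, Lévy's continuity theorem and the fact that bounded Lipschitz functions determine weak convergence. We also use the basic martingales of a finite chain [4, Appendix]. Namely, let $q_l(n)$ be the true rate of the jump $l$ in state $n$, and let $J_l(t)$ count such jumps up to time $t$. Then
$$\tilde J_l(t)=J_l(t)-\int_0^tq_l(W(s))\,ds$$
is a martingale. So is the pathwise integral against $\tilde J_l$ of any bounded, adapted, left-continuous process.

## 3. Deterministic facts

**The solution is global.** The function $F$ is smooth on $\{\eta>0\}$, so there is a unique maximal solution in that set. By (1), along this solution
$$y_E'=y_E\,\big[y_E(Bw)/\eta-\lambda-\gamma\big],\qquad \eta'=-2\lambda\rho\,\eta.$$
The first equation keeps $y_E\ge0$, so $\rho\ge0$. Then $L+\rho B$ has nonnegative off-diagonal entries, so $w$ stays in $\mathbb R_+^m$, and hence $\rho\le1$. Thus $w$ grows at most exponentially and $\eta(w(t))\ge\eta(w(0))e^{-2\lambda t}$. The solution therefore exists for all $t\ge0$.

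From now on fix an integer $T\ge1$. Let $|\cdot|$ be the maximum norm and $\|g\|=\sup_{t\le T}|g(t)|$. Constants $C$ depend only on $T,d,\beta,\omega,\gamma$ and $w(0)$. The jumps $l$, true or nominal, range over a fixed finite set.

**Lemma 2.** In every state $n$, we have $\sum_l|q_l(n)-b_l(n)|\le2\lambda d$.

*Proof.* The recovery rates agree. Fix a sending stub and a kind of message, and let $H=\eta(n)$. The nominal rates amount to choosing the receiver uniformly from all $H$ free stubs and treating it as belonging to another individual.

At least $H-d$ free stubs do belong to other individuals. Each of them is chosen with probability at least $1/H$ under both the true and the nominal rule, and gives the same jump under both. So the two laws of the jump differ by at most $2d/H$ in $\ell^1$. Messages are sent at total rate $\lambda y_E(n)\le\lambda H$. ∎

**Lemma 3.** For $w=w(t)$ and every $u\in\mathbb R_+^m$,
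$$F(u)-A(t)u=\big(\rho(u)-\rho(w)\big)\;B\Big(u-\frac{\eta(u)}{\eta(w)}\,w\Big). \tag{2}$$
Consequently, for $t\le T$,
$$|F(u)-A(t)u|\le C\,|u-w(t)|^2. \tag{3}$$

*Proof.* By (1),
$$A(t)u=Lu+\rho(w)Bu+(\nabla\rho(w)\cdot u)\,Bw.$$
The forms $y_E$ and $\eta$ are linear, and $y_E(u)=\rho(u)\eta(u)$. So the quotient rule gives
$$\nabla\rho(w)\cdot u=\frac{y_E(u)-\rho(w)\eta(u)}{\eta(w)}=\big(\rho(u)-\rho(w)\big)\frac{\eta(u)}{\eta(w)}.$$
Subtracting $A(t)u$ from (1) proves (2).

The first factor in (2) equals $[y_E(u-w)-\rho(u)\eta(u-w)]/\eta(w)$, where $0\le\rho(u)\le1$. The second is linear in $u$ and vanishes at $u=w$. On $[0,T]$, both $w$ and $1/\eta(w)$ are bounded, so each factor has size at most $C|u-w|$. ∎

## 4. Proof of Theorem 1

### Step 1. The transformed epidemic is nearly a martingale

Taking $u=w$ in (2) gives $w'=Aw$. Since $\Psi'=-\Psi A$, the vector $\Psi(t)w(t)$ is constant. The product rule for $\Psi W$, with $dW=\sum_l l\,dJ_l$, now gives
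$$V_N(t)=\Phi(t,0)\big(V_N(0)+M_N(t)+r_N(t)\big), \tag{4}$$
where
$$M_N(t)=\frac1{\sqrt N}\sum_l\int_0^t\Psi(s)\,l\;d\tilde J_l(s),\qquad
r_N(t)=\frac1{\sqrt N}\int_0^t\Psi\Big(\sum_l l\,q_l(W)-AW\Big)ds.$$

By Lemma 2, $\sum_l l\,q_l(W)$ is within $C$ of $F(W)$. By homogeneity and (3),
$$|F(W)-AW|\le CN\,|W/N-w|^2=C|V_N|^2.$$
Therefore
$$|r_N(t)|\le\frac C{\sqrt N}\int_0^t\big(1+|V_N(s)|^2\big)\,ds. \tag{5}$$

Since $W/N$ is bounded, $|V_N|\le C\sqrt N$. So the right side of (5) is at most $C\int_0^t(1+|V_N|)\,ds$. Gronwall's lemma applied to (4) gives, on every sample path,
$$\|V_N\|\le C\big(1+|V_N(0)|+\|M_N\|\big). \tag{6}$$

### Step 2. The exponential martingale

For $\theta\in\mathbb C^m$ put $c_l(t)=N^{-1/2}\theta^\top\Psi(t)\,l$, and define
$$\kappa_\theta(t)=\sum_lq_l(W(t))\big(e^{c_l(t)}-1-c_l(t)\big),\qquad
\mathcal E_\theta(t)=\exp\Big(\theta^\top M_N(t)-\int_0^t\kappa_\theta\Big). \tag{7}$$
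At a jump $l$, the process $\mathcal E_\theta$ is multiplied by $e^{c_l}$. Between jumps its logarithmic derivative is $-\sum_lq_l(e^{c_l}-1)$. Thus
$$d\mathcal E_\theta(t)=\mathcal E_\theta(t-)\sum_l(e^{c_l(t)}-1)\,d\tilde J_l(t).$$
The chain makes at most $(d+1)N$ jumps, so for fixed $N$ and $\theta$ both $\mathcal E_\theta$ and $1/\mathcal E_\theta$ are bounded on $[0,T]$. Hence $\mathcal E_\theta$ is a martingale.

We have $\sum_lq_l\le CN$ and $|c_l|\le C|\theta|/\sqrt N$, so
$$|\kappa_\theta|\le C|\theta|^2\qquad\text{whenever }|\theta|\le\sqrt N. \tag{8}$$
For fixed $\theta$, expanding the exponential and using Lemma 2 gives
$$\kappa_\theta=\tfrac12\,\theta^\top\Psi\,G(W/N)\,\Psi^\top\theta+O(N^{-1/2}), \tag{9}$$
uniformly over $t\le T$ and over sample paths.

### Step 3. Real $\theta$: proof of (a)

Let $s\ge0$ and $1/N\le h\le T-s$. Let $\theta$ be $\pm h^{-1/2}$ times a coordinate vector. By (8), $\int_s^{s+h}|\kappa_\theta|\le C$. So if $\theta^\top(M_N(t)-M_N(s))>a$ for some $t\in[s,s+h]$, then $\mathcal E_\theta(t)/\mathcal E_\theta(s)>e^{a-C}$.

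This ratio is a positive martingale of mean one. Doob's inequality, summed over the $2m$ choices of $\theta$, gives
$$P\Big(\sup_{s\le t\le s+h}|M_N(t)-M_N(s)|>a\sqrt h\Big)\le Ce^{-a}\qquad(a>0). \tag{10}$$

Take $s=0$ and $h=T$, and use (6). This is the inequality in (a). Taking $a=2\log N$, Borel–Cantelli shows that almost surely, for all large $N$,
$$\|W^N/N-w\|\le C\big(|W^N(0)/N-w(0)|+N^{-1/2}\log N\big).$$
This proves (a).

### Step 4. Imaginary $\theta$: the Gaussian law

Assume that $V_N(0)$ converges in law to $V_0$. By (a), $\|V_N\|$ is bounded in probability. Hence $\|W/N-w\|\to0$ in probability and, by (5),
$$\|r_N\|\to0\quad\text{in probability}. \tag{11}$$

Fix $\theta\in\mathbb R^m$ and $s<t\le T$. The function $G$ is continuous on $\{\eta>0\}$. So (9) shows that $\int_s^t\kappa_{\mathrm i\theta}$ converges in probability to $-\frac12\theta^\top(\Gamma(t)-\Gamma(s))\theta$. By (8), it is bounded uniformly for large $N$.

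Let $\xi_N$ be any function of the path up to time $s$ with $|\xi_N|\le1$. The martingale property says that $E[\xi_N\,\mathcal E_{\mathrm i\theta}(t)/\mathcal E_{\mathrm i\theta}(s)]=E\xi_N$. By bounded convergence,
$$E\big[\xi_N\,e^{\mathrm i\theta^\top(M_N(t)-M_N(s))}\big]=e^{-\frac12\theta^\top(\Gamma(t)-\Gamma(s))\theta}\,E\xi_N+o(1).$$

Apply this repeatedly to the joint characteristic function of $V_N(0)$ and consecutive increments of $M_N$, removing the last increment each time. Lévy's theorem gives, for any $t_1<\dots<t_k\le T$,
$$\big(V_N(0),M_N(t_1),\dots,M_N(t_k)\big)\Rightarrow\big(V_0,M(t_1),\dots,M(t_k)\big), \tag{12}$$
with $M$ independent of $V_0$.

### Step 5. From a grid to the whole path

Let $h$ be the reciprocal of a positive integer, and put $t_h=\min(h\lfloor t/h\rfloor,T)$. Define
$$V_N^h(t)=\Phi(t,0)\big(V_N(0)+M_N(t_h)\big),\qquad V^h(t)=\Phi(t,0)\big(V_0+M(t_h)\big).$$
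These paths are the same continuous function of finitely many vectors as in (12). So $V_N^h\Rightarrow V^h$ for each fixed $h$.

Apply (10) with $a=h^{-1/4}$ to each of the $T/h$ grid intervals. For $N\ge1/h$ this gives
$$P\Big(\sup_{t\le T}|M_N(t)-M_N(t_h)|>h^{1/4}\Big)\le Ch^{-1}\exp(-h^{-1/4}).$$
By (4) and (11), $\|V_N-V_N^h\|\to0$ in probability as $N\to\infty$ and then $h\to0$. Also $\|V-V^h\|\to0$ as $h\to0$, because $M$ is continuous.

The usual Skorokhod metric [5, §3.5] satisfies $\operatorname{dist}(g_1,g_2)\le\|g_1-g_2\|+e^{-T}$, as the identity time change shows. Let $f$ be bounded and 1-Lipschitz for this metric. Comparing $V_N$, $V_N^h$, $V^h$ and $V$ in turn, and letting $h\to0$, gives
$$\limsup_{N\to\infty}|Ef(V_N)-Ef(V)|\le2e^{-T}.$$
Since $T$ is arbitrary, $V_N\Rightarrow V$. This proves (b). ∎

## 5. The comparison of outbreak probabilities

The remaining theorem about the epidemic in [1] is their Theorem 8.1, proved there by a computation with factorial moments (Appendix F). It too has a short proof, independent of the above. The convexity idea is familiar from Kuulasmaa [9] and Miller [10].

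Let $(p_k)$ be the degree distribution, with mean $\mu>0$, and put $\tilde p_k=(k+1)p_{k+1}/\mu$. As in [1, §8], the probability of a major outbreak is the survival probability of the approximating branching process. In that process the first infective has $k$ susceptible neighbours with probability $p_k$, and each later infective has $k$ with probability $\tilde p_k$. The mean offspring number of a later infective is $R_0$.

**Theorem 4.** Let $\beta,\omega>0$. The model with dropping has the same $R_0$ as the model with no dropping and recovery rate $\gamma+\omega$, namely
$$R_0=\frac{\beta}{\beta+\gamma+\omega}\sum_kk\tilde p_k.$$
If $R_0>1$, a major outbreak is strictly more likely in the model with dropping.

*Proof.* Let $\tau$ and $\sigma$ be independent exponential variables of rates $\gamma$ and $\omega$, with $\tau=\infty$ if $\gamma=0$. In both models a given neighbour is exposed to infection for a time distributed as $\tau\wedge\sigma$. It is therefore infected with probability $\beta/(\beta+\gamma+\omega)$, which gives $R_0$.

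With dropping, the neighbours share $\tau$ and have independent copies of $\sigma$. Without dropping, they share both. For $0\le s<1$ put $g=s+(1-s)e^{-\beta(\tau\wedge\sigma)}$. The generating functions of the number infected among $k$ neighbours are, respectively, the two sides of Jensen's inequality
$$E\big[E(g\mid\tau)^k\big]\le E[g^k].$$
This is strict for $k\ge2$, because $g$ is not constant given $\tau$.

Average over $(p_k)$ and $(\tilde p_k)$ to obtain the offspring generating functions $f,\tilde f$ with dropping and $f_*,\tilde f_*$ without. If $R_0>1$, then $\tilde p_k>0$ for some $k\ge2$. So $f\le f_*$ and $\tilde f<\tilde f_*$ on $[0,1)$.

Let $\pi,\pi_*<1$ be the least fixed points of $\tilde f,\tilde f_*$ in $[0,1]$. Since $\tilde f(0)\ge0$ and $\tilde f(\pi_*)<\pi_*$, we have $\pi<\pi_*$. The extinction probabilities therefore satisfy $f(\pi)\le f_*(\pi)<f_*(\pi_*)$. ∎

The final-size results and conjectures of [1], and the case of unbounded degrees, are not treated here.

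## References

1. F. Ball, T. Britton, K. Y. Leung and D. Sirl, A stochastic SIR network epidemic model with preventive dropping of edges, *J. Math. Biol.* 78 (2019), 1875–1951. Numbering follows arXiv:1808.08100.
2. F. Ball, Central limit theorems for SIR epidemics and percolation on configuration model random graphs, *Ann. Appl. Probab.* 31 (2021). arXiv:1812.03105.
3. T. Britton and E. Pardoux, Stochastic epidemics in a homogeneous community. arXiv:1808.05350.
4. R. W. R. Darling and J. R. Norris, Differential equation approximations for Markov chains, *Probab. Surveys* 5 (2008), 37–79.
5. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
6. S. Janson, M. Luczak and P. Windridge, Law of large numbers for the SIR epidemic on a random graph with given degrees, *Random Structures Algorithms* 45 (2014). arXiv:1308.5493.
7. W. R. KhudaBukhsh, C. Woroszylo, G. A. Rempała and H. Koeppl, Functional central limit theorem for susceptible-infected process on configuration model graphs. arXiv:1703.06328.
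8. T. G. Kurtz, Limit theorems for sequences of jump Markov processes approximating ordinary differential processes, *J. Appl. Probab.* 8 (1971), 344–356.
9. K. Kuulasmaa, The spatial general epidemic and locally dependent random graphs, *J. Appl. Probab.* 19 (1982), 745–758.
10. J. C. Miller, Bounding the size and probability of epidemics on networks, *J. Appl. Probab.* 45 (2008). arXiv:0803.0999.
11. A. G. Turner, Convergence of Markov processes near saddle fixed points, *Ann. Probab.* 35 (2007). arXiv:math/0412051.
12. W. Whitt, Proofs of the martingale FCLT, *Probab. Surveys* 4 (2007), 268–302.
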